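\documentclass[runningheads, envcountsame]{llncs}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{algorithmicx, algorithm, algpseudocode}

\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}

\newcommand{\eps}{\epsilon}

\begin{document}

\title{Approximate Counting of Matchings in $(3,3)$-Hypergraphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{\ }
\authorrunning{\ }
\institute{}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dudek,
Karpinski, Ruci\'nski and Szyma\'nska that the number of matchings in a
3-uniform hypergraph of maximum degree three admits a fully polynomial
time approximation scheme (FPTAS). We show that the standard recurrence
for the probability that a vertex is unmatched is a contraction as it
stands. No potential function or numerical optimization is involved,
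and the key estimate amounts to completing a square. The exponent of
$n/\eps$ in the running time drops from about 246 to less than 39.
\end{abstract}

\section{Introduction}\label{intro}

Matchings in graphs can be counted approximately in polynomial time, by
a randomized algorithm in general \cite{js} and by a deterministic one
when the degrees are bounded \cite{bgknt}. For hypergraphs the answer
depends on the edge size and on the maximum degree. A basic case is that
of 3-uniform hypergraphs with all degrees at most three, or
$(3,3)$-graphs. Dudek, Karpinski, Ruci\'nski and Szyma\'nska \cite{DKRS}
settled it by constructing an FPTAS with running time
$O\left(n^2(n/\eps)^{\log_{50/49}144}\right)$. Independently, Liu and Lu
\cite{LL} found an FPTAS for maximum degree four, and later Song, Yin
and Zhao \cite{SYZ} obtained one for weighted matchings in
bounded-degree hypergraphs below the uniqueness threshold.

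All three papers truncate a recurrence for marginal probabilities, and
the hard part is to show that the truncation error decays. In this paper
we reprove the theorem of \cite{DKRS}, with a simpler and faster
algorithm, in such a way that this part takes a few lines. The
recurrence we use and the idea of truncating it are both known. Our
contribution is the observation that, if one keeps track of
\emph{unmatched vertices}, then in a $(3,3)$-graph the ordinary additive
error shrinks at every step.

In Section~\ref{prelim} we fix the notation and describe the earlier
proofs. The theorem is stated and proved in Sec.~\ref{main-thm}, and
Sec.~\ref{disc} discusses the source and the limits of the
simplification.

\section{Preliminaries}\label{prelim}

A \emph{$(k,r)$-graph} $H=(V,E)$ consists of a finite set $V$ and a
family $E$ of $k$-element subsets of $V$, the edges, such that the
number $\deg_H(v)$ of edges through any vertex $v$ is at most $r$. Two
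edges are allowed to share more than one vertex. We write $Z(H)$ for the
number of \emph{matchings} of $H$, that is, sets of pairwise disjoint
edges. The empty set is counted, so $Z(H)\ge1$. As in \cite{DKRS}, the
problem of computing $Z(H)$ for $(k,r)$-graphs is denoted by $\#M(k,r)$.
By $H-v$ we mean the hypergraph obtained by deleting $v$ and all edges
containing it.

The input has vertices $v_1<\dots<v_n$, ordered arbitrarily. (A
$(3,3)$-graph without isolated vertices has between $n/3$ and $n$ edges,
so in the time bounds it is immaterial whether $n$ counts vertices or
edges.)

\begin{definition}
An {\bf FPTAS} for $\#M(k,r)$ is a deterministic algorithm that takes a
$(k,r)$-graph $H$ and a number $\eps\in(0,1]$ and computes, in time
polynomial in $n$ and $1/\eps$, a number between $(1-\eps)Z(H)$ and
$(1+\eps)Z(H)$.
\end{definition}

We follow the correlation decay method of Weitz \cite{wei}, in the form
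in which Bayati, Gamarnik, Katz, Nair and Tetali \cite{bgknt} applied it
to matchings in graphs. It has been applied to $\#M(3,3)$ in three ways.

\begin{enumerate}
\item[(i)] Dudek et al.~\cite{DKRS} pass to the intersection graph of
$H$, decompose it into so-called simplicial blocks, and set up a
recurrence on blocks. The error is measured after the change of
variables (or \emph{potential function}) $s\mapsto s^{1/4}$, and the
rate of decay is found by maximizing a function of eight variables on a
computer.

\item[(ii)] Liu and Lu \cite{LL} use a two-layer recurrence which
alternates between edges and vertices, and they also analyze it by the
potential method. Their algorithm is the closest to ours.

\item[(iii)] Song, Yin and Zhao \cite{SYZ} construct a hypergraph
version of Weitz's self-avoiding walk tree, prove that the regular
hypertree has the slowest decay of correlations, and analyze that
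hypertree. For $k=3$ and edge weight $\lambda$ they obtain an FPTAS
whenever $\lambda(r-1)<4$.
\end{enumerate}

None of these results is used below.

\section{Main Result and Its Proof}\label{main-thm}

We prove the main theorem of \cite{DKRS} in the following stronger form,
with a different algorithm in place of theirs.

\begin{theorem}\label{main}
There is an FPTAS for $\#M(3,3)$, namely the algorithm
{\sl CountByVertices} of Sec.~\ref{p-thm}, which performs
$O\left(n(n/\eps)^{\log_{28/27}4}\right)$ arithmetic operations. Even
when bit operations are counted, its running time is
$O\left(n^2(n/\eps)^{\log_{50/49}144}\right)$.
\end{theorem}

Here $\log_{28/27}4\approx38.1$ and $\log_{50/49}144\approx246$.

\subsection{Proof of Theorem \ref{main} -- Recurrence and Algorithm}\label{p-thm}

Let $H$ be a $(3,3)$-graph. The probability that a uniformly random
matching of $H$ leaves a vertex $v$ unmatched equals
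$$\Pi_H(v):=\frac{Z(H-v)}{Z(H)}.$$
A matching contains either no edge through $v$ or exactly one, so
$$Z(H)=Z(H-v)+\sum_{vab\in H}Z(H-v-a-b).$$
Such a sum always has one term for each edge $\{v,a,b\}$ of $H$ through
$v$, labeled so that $a<b$. Dividing by $Z(H-v)$, we get
\begin{equation}\label{rec}
\frac1{\Pi_H(v)}=1+\sum_{vab\in H}\Pi_{H-v}(a)\,\Pi_{H-v-a}(b).
\end{equation}
This is the hypergraph form of a classical identity for graphs
\cite{HL,god} (see also \cite{lee}). We cut it off at depth $t$.

\begin{definition}
Let $\Phi_H(v,0):=1$ and, for integers $t\ge1$, let
\begin{equation}\label{rec-phi}
\frac1{\Phi_H(v,t)}:=1+\sum_{vab\in H}\Phi_{H-v}(a,t-1)\,\Phi_{H-v-a}(b,t-1).
\end{equation}
\end{definition}

Deleting $v$ destroys the edge $\{v,a,b\}$. Also, all values of $\Pi$
and $\Phi$ lie in $(0,1]$, so each term of the sums in (\ref{rec}) and
(\ref{rec-phi}) is at most 1. These two observations give the two parts
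of the following fact.

\begin{fact}\label{deg}
{\rm(a)} If $\{v,a,b\}$ is an edge of $H$, then $\deg_{H-v}(a)\le2$ and
$\deg_{H-v-a}(b)\le2$.

\noindent{\rm(b)} If $\deg_H(v)\le2$, then $\Pi_H(v)$ and all
$\Phi_H(v,t)$ lie in $[\frac13,1]$.
\end{fact}

Theorem~\ref{main} rests on one lemma, which we prove in
Sec.~\ref{p-lem}. Set $\gamma:=\frac{27}{28}$.

\begin{lemma}\label{decay}
For every $(3,3)$-graph $H$, every vertex $v$ with $\deg_H(v)\le2$, and
every $t\ge0$, we have $|\Pi_H(v)-\Phi_H(v,t)|\le\gamma^t$.
\end{lemma}

\begin{algorithm}[h]
\caption{{\sl CountByVertices}($H,\eps$)}\label{alg}
\begin{algorithmic}[1]
\State Let $t$ be the least integer with $\gamma^t\le\eps/(12n)$.
\State $Y:=1,\ H_1:=H$
\For{$i:=1$ to $n$}
\State $Y:=Y/\Phi_{H_i}(v_i,t+1)$, where $\Phi$ is computed by (\ref{rec-phi})
\State $H_{i+1}:=H_i-v_i$
\EndFor
\State Return $Y$
\end{algorithmic}
\end{algorithm}

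\begin{proof}[of Thm.~\ref{main}]
Since $Z(H_{n+1})=1$, we have
$$Z(H)=\prod_{i=1}^n\frac1{\Pi_{H_i}(v_i)},\qquad\mbox{while}\qquad
Y=\prod_{i=1}^n\frac1{\Phi_{H_i}(v_i,t+1)}.$$
Expand the $i$th factors by (\ref{rec}) and (\ref{rec-phi}). Each sum
has at most three terms, and each term is a product of two numbers from
$(0,1]$. By Fact~\ref{deg}(a) and Lem.~\ref{decay}, corresponding
numbers differ by at most $\gamma^t$. Hence the $i$th factors differ by
at most $6\gamma^t\le\eps/(2n)$. As they are at least 1, it follows that
$$1-\eps\le\left(1-\frac{\eps}{2n}\right)^n\le\frac{Y}{Z(H)}
\le\left(1+\frac{\eps}{2n}\right)^n\le e^{\eps/2}\le1+\eps.$$

The call of $\Phi$ in Line 4 makes at most six recursive calls and, by
Fact~\ref{deg}(a), every later call makes at most four. Each call takes
$O(1)$ steps of its own, because we delete and restore a vertex by
marking and unmarking it. Thus the algorithm takes $O(N)$ steps, where
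$$N:=n4^t\le4n(12n/\eps)^{\log_{28/27}4}.$$

Finally, $Y$ is given by a formula of size $O(N)$ built from the
constant 1 by sums, products and reciprocals. We evaluate it exactly,
with unreduced fractions. By induction, a subformula with $m$ leaves has
numerator and denominator at most $2^{m-1}$. So all integers have $O(N)$
bits, and school arithmetic takes
$O(N^3)=O\left(n^2(n/\eps)^{116}\right)$ bit operations in total. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{decay}}\label{p-lem}

We use induction on $t$, for all $H$ and $v$ at once. The case $t=0$ is
clear. Let $t\ge1$ and $d:=\deg_H(v)$. If $d=0$, both quantities equal
1. For $d\in\{1,2\}$ consider the function
$$f(x_1,y_1,\dots,x_d,y_d):=\Big(1+\sum_{i=1}^dx_iy_i\Big)^{-1}
\qquad\mbox{on the cube }Q:=[\tfrac13,1]^{2d}.$$
By (\ref{rec}), (\ref{rec-phi}) and Fact~\ref{deg}, the numbers
$\Pi_H(v)$ and $\Phi_H(v,t)$ are the values of $f$ at two points of $Q$.
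By Fact~\ref{deg}(a) and the induction hypothesis, these points differ
by at most $\gamma^{t-1}$ in each coordinate. In view of the Mean Value
Theorem, it is enough to show that $\|\nabla f\|_1\le\gamma$ on $Q$.

On $Q$ we have $(3x_i-1)(3y_i-1)\ge0$, that is,
$x_i+y_i\le3x_iy_i+\frac13$. Since $d\le2$ and $\sum_ix_iy_i=1/f-1$,
\begin{align*}
\|\nabla f\|_1=f^2\sum_{i=1}^d(x_i+y_i)
&\le f^2\left(\frac3f-3+\frac23\right)\\
&=3f-\frac73f^2=\frac{27}{28}-\frac73\left(f-\frac9{14}\right)^2\le\gamma.
\end{align*}
This proves Lem.~\ref{decay}, and with it Thm.~\ref{main}. \qed

\section{Summary, Discussion, and Open Cases}\label{disc}

The whole proof consists of the identity (\ref{rec}), one gradient
estimate, and a telescoping product. What makes it short is the choice
of the quantity to be tracked. If one tracks the odds that an
\emph{edge} belongs to the matching, then the same computation is
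governed by the map
$$(R_1,R_2,R_3,R_4)\mapsto\frac1{(1+R_1+R_2)(1+R_3+R_4)}
\qquad\mbox{on }[\tfrac19,1]^4.$$
This is not a contraction: at $R_1=\dots=R_4=\frac19$ its gradient has
1-norm $4(9/11)^3>2$. The a priori bound $\frac13$ matters too, since
for $d=2$ we have $\|\nabla f\|_1=2$ at the point $(1,0,1,0)$.

A remark in \cite{DKRS} extends the FPTAS to the sum
$\sum_M\lambda^{|M|}$ over all matchings $M$, for $\lambda\le1.077$.
This is not part of Thm.~\ref{main}, but it follows from the same scheme
if one allows a change of variables. So do the FPTAS for $\#M(3,4)$ from
\cite{LL} and the FPTAS for $k=3$ from \cite{SYZ}. We take the potential
function, and the idea of combining it with the inequality of arithmetic
and geometric means, from the work of Restrepo, Shin, Tetali, Vigoda and
Yang on independent sets \cite[Sec.~4.1]{RSTVY}.

\begin{rem}\label{weights}
Fix $r\ge2$ and a rational $\lambda>0$ with
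$\theta:=\lambda(r-1)/4<1$. For weighted matchings in $(3,r)$-graphs the
sums in (\ref{rec}) and (\ref{rec-phi}) are multiplied by $\lambda$. At
a vertex of degree $d\le r-1$ we now have $f=1/(1+s)$ with
$s=\lambda\sum_{i=1}^dx_iy_i<4$, so the values at such vertices lie in
$[\frac15,1]$. Put
$$g(x):=\frac13\ln\frac{x}{3-2x},\qquad w(x):=\frac1{g'(x)}=x(3-2x).$$
For $x,y>0$ we have $2x\cdot2y\cdot(3-2x-2y)\le1$, trivially if the last
factor is negative and by the inequality of means otherwise. Hence the
gradient of $g(f)$ with respect to the variables $g(x_i),g(y_i)$ has
1-norm
$$\frac{\lambda f^2}{w(f)}\sum_{i=1}^d\big(y_iw(x_i)+x_iw(y_i)\big)
=\frac{3s+\lambda\sum_ix_iy_i(3-2x_i-2y_i)}{3s+1}
\le\frac{3s+\theta}{3s+1},$$
which is at most $\beta:=(12+\theta)/13<1$. As
$g(1)-g(\frac15)=\frac13\ln13<1$, the induction of Sec.~\ref{p-lem}
gives $|g(\Pi_H(v))-g(\Phi_H(v,t))|\le\beta^t$ whenever
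$\deg_H(v)\le r-1$. Since $w\le\frac98$, we get
$|\Pi_H(v)-\Phi_H(v,t)|\le\frac98\beta^t$. Each factor of the
telescoping product is then computed with error at most
$\frac94\lambda r\beta^t$ in $O((2r)^t)$ steps, and a suitable
$t=O(\log(2n/\eps))$ yields an FPTAS.
\end{rem}

For unweighted $(3,5)$-graphs we have $\theta=1$, and the argument gives
no contraction. This is exactly the uniqueness threshold, at which
\cite{SYZ} provides an approximation scheme for $\log Z(H)$. We do not
know whether $\#M(3,5)$ admits an FPTAS.

\end{document}
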